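\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\DD}{\mathbb{D}^{1,2}}
\newcommand{\dBL}{d_{\mathrm{BL}}}
\newcommand{\dW}{d_{\mathrm{W}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\proj}{\mathbin{\widehat\otimes_\pi}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\begin{document}

\title[Functional Gaussian approximation]{Functional Gaussian Approximation
from Scalar Integration by Parts}
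\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the functional Gaussian comparison theorem of
Bourguin and Campese. That theorem bounds the bounded-Lipschitz distance, for
the uniform norm, between a Malliavin-differentiable process and a Gaussian
process in terms of a projective-tensor-valued carr\'e du champ. Our argument
is finite-dimensional. It uses scalar integration by parts and the inequalities
of Cauchy--Schwarz and Doob, and needs neither integration by parts in Banach
spaces nor a smoothing theorem on path space. It also controls the Wasserstein
distance, improves the exponents, and replaces the projective norm by a
quadratic mean of point values. We correct one point of the original statement,
whose first inequality fails as the regularization parameter tends to infinity.
\end{abstract}
\maketitle

\section{Introduction}

In the Malliavin--Stein method of Nourdin and Peccati~\cite{NP09}, a centered
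vector $F=(F_1,\ldots,F_N)$ of Malliavin-differentiable random variables is
shown to be nearly Gaussian by proving that the random matrix
\begin{equation}
\label{eq:matrix}
\Gamma_{ij}=\ip{DF_i}{-DL^{-1}F_j}_{\fH},\qquad 1\leq i,j\leq N,
\end{equation}
is close to the covariance matrix of the target. The multivariate theory is
developed in~\cite{NPR10} and~\cite[Chapter~6]{NP12}.

There are several ways to pass from vectors to processes. Barbour~\cite{Bar90}
works with smooth functionals of the path. Barbour, Ross and
Zheng~\cite{BRZ24} reach Lipschitz functionals by replacing a path $x$ with its
moving average $x_\eps$ and adding a small Brownian motion with Gaussian
starting point; see~\cite{BGRS24} for random fields. Coutin and
Decreusefond~\cite{CD20} discretize time and balance the mesh against a bound
that grows with the dimension, a strategy extended to dependent summands
in~\cite{CKD26}.

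Bourguin and Campese lift the matrix~\eqref{eq:matrix} itself to infinite
dimensions, first to Hilbert spaces~\cite{BC20} and then to Banach
spaces~\cite{BC25}. On the space $\cD=D([0,T];\R^d)$ with the uniform norm, it
becomes a random element $\Gamma_\pi(X,-L^{-1}X)$ of the projective tensor
product $\cD\proj\cD$. It is compared with the covariance tensor $Q_Z$ of a
Gaussian process $Z$ through
\begin{equation*}
\Delta(X,Z)=\E\norm{\Gamma_\pi(X,-L^{-1}X)-Q_Z}_\pi .
\end{equation*}
Their main theorem bounds $\dBL(X,Z)$ in terms of this quantity. Its proof, the
only one we know of, uses a vector-valued chain rule, a tensor-valued
integration by parts formula, the first-chaos representation of Radon Gaussian
measures and an interpolation in Banach space, and then invokes the smoothing
theorem of~\cite{BRZ24}.

\medskip
\noindent\textbf{Main contributions.} We prove the theorem without any of these
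tools.

\begin{theorem}[Functional Gaussian comparison, {\cite[Theorem~1.1]{BC25}}]
\label{thm:main}
Suppose that $X\in\DD(\cD)$ is centered and that $Z$ is a centered Radon
Gaussian element of $\cD$. Set $C_{T,d}=3d^{1/6}\sqrt{T+2}$. For every
$\eps>0$,
\begin{equation}
\label{eq:main}
\dBL(X,Z)\leq\E\norm{X_\eps-X}_\infty+\E\norm{Z_\eps-Z}_\infty
+C_{T,d}\,(\eps\wedge1)^{-2/3}\Delta(X,Z)^{1/3}.
\end{equation}
If there are $M,\alpha>0$ such that each of the first two terms on the right is
at most $M\eps^\alpha$ for all $\eps\in(0,1]$, then
\begin{equation}
\label{eq:rate}
\dBL(X,Z)\leq(2M+C_{T,d})\,\Delta(X,Z)^{\alpha/(3\alpha+2)}.
\end{equation}
\end{theorem}

In~\cite{BC25}, inequality~\eqref{eq:main} is stated for all $\eps>0$ with
$\eps$ in place of $\eps\wedge1$. The two forms coincide for $\eps\leq1$, and
they are equivalent up to the constant on every bounded range of $\eps$. On an
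unbounded range the original form is false (Remark~\ref{rmk:large}), so this
correction is necessary. Nothing else is weakened: our constant is no larger
than the original one (Remark~\ref{rmk:constant}), and we do not assume that
$Z$ has continuous paths.

We deduce Theorem~\ref{thm:main} from a stronger estimate in which no tensor
product appears. For $s,t\in[0,T]$, let $K(s,t)$ be the random $d\times d$
matrix with entries
\begin{equation*}
K_{ij}(s,t)=\ip{DX_i(s)}{-DL^{-1}X_j(t)}_{\fH}-\E\bigl(Z_i(s)Z_j(t)\bigr).
\end{equation*}
Writing $\abs{\cdot}$ for the Hilbert--Schmidt norm, put
\begin{equation*}
\Delta_0(X,Z)=\sup_{n\geq1}\ \sup_{t_1,\ldots,t_n\in[0,T]}
\E\Biggl[\biggl(\frac1{n^2}\sum_{k,l=1}^n\abs{K(t_k,t_l)}^2\biggr)^{1/2}\Biggr],
\end{equation*}
where the times $t_k$ need not be distinct.

\begin{theorem}
\label{thm:scalar}
Let $X$ and $Z$ be centered Radon elements of $\cD$ such that $Z$ is Gaussian,
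$\E\norm{X}_\infty<\infty$, and $X_i(t)\in\DD$ for all $i$ and $t$. For every
$\eps>0$,
\begin{equation*}
\dW(X_\eps,Z_\eps)\leq
4d^{1/4}\Bigl(1+\frac{T}{2\eps}\Bigr)^{3/4}\Delta_0(X,Z)^{1/2}.
\end{equation*}
\end{theorem}

The idea is to sample the processes at $n$ times and to treat the uniform norm
of the moving average as a seminorm $p$ on the samples. One interpolation bounds
the Wasserstein distance for an arbitrary seminorm by
$2\sqrt{\E p(G)\,\E p(RG)}$, where $G$ is a standard Gaussian vector and $R$ is
the matrix~\eqref{eq:matrix} minus the target covariance. For our seminorm the
two expectations are $O(n^{-1/2})$ and $O(n^{1/2}\Delta_0)$. The dimension
cancels, and we may let $n\to\infty$.

The ingredients have well-known sources. The interpolation is the smart path,
as in~\cite[Theorem~6.1.2]{NP12} and~\cite{BC25}. Smoothing a Lipschitz function
by Gaussian noise and moving one derivative onto the noise is standard in
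multivariate Stein's method; see~\cite{NPR10,GDVM19}, and
\cite[Lemma~4.6]{Ass26} for a recent Euclidean use together with interpolation.
The idea of combining a moving average with Gaussian noise is due
to~\cite{BRZ24}, and reduction to a time grid is the strategy of~\cite{CD20}.
What we add is the seminorm form of the bound and the observation that, when the
noise is added before averaging, it is uniform in the grid and involves only
point values of the carr\'e du champ.

Section~\ref{sec:prelim} fixes notation and states the textbook facts that we
use. Section~\ref{sec:gamma} shows that $\Delta_0\leq\Delta$ and proves the
finite-dimensional bound. Both theorems are proved in
Section~\ref{sec:bounds}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Paths and distances}
Fix $T>0$ and an integer $d\geq1$. We write $\abs{\cdot}$ for the Euclidean norm
of a vector and the Hilbert--Schmidt norm of a matrix. The space $\cD$ of
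c\`adl\`ag paths $x\colon[0,T]\to\R^d$ is normed by
$\norm{x}_\infty=\sup_t\abs{x(t)}$. We extend each path to a right-continuous
function on $\R$ by setting $x(u)=x(0)$ for $u<0$ and $x(u)=x(T)$ for $u>T$. The
regularization used in~\cite{BRZ24,BC25} is the linear contraction of $\cD$
given by
\begin{equation*}
x_\eps(t)=\frac1{2\eps}\int_{t-\eps}^{t+\eps}x(u)\,du,\qquad t\in[0,T].
\end{equation*}

For Radon elements $X,X'$ of $\cD$ with integrable norms, $\dW(X,X')$ is the
supremum of $\abs{\E h(X)-\E h(X')}$ over all $1$-Lipschitz $h\colon\cD\to\R$.
Requiring also $\abs{h}\leq1$ gives $\dBL(X,X')$. Both distances satisfy the
triangle inequality, and
\begin{equation}
\label{eq:trivial}
\dBL\leq\min\{2,\dW\},\qquad \dW(X,X')\leq\E\norm{X-X'}_\infty .
\end{equation}
A Radon Gaussian element $Z$ satisfies $\E\norm{Z}_\infty^2<\infty$ by
Fernique's theorem.

\subsection{Scalar Malliavin calculus}
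Let $W$ be an isonormal Gaussian process on a real separable Hilbert space
$\fH$. As usual, $D$ is the Malliavin derivative, $\DD$ its domain, $(P_u)$ the
Ornstein--Uhlenbeck semigroup and $L^{-1}$ the pseudo-inverse of its generator.
If $U,V\in\DD$ and $V$ is centered, then
$\E(UV)=\E\ip{DU}{-DL^{-1}V}_{\fH}$; see~\cite[Theorem~2.9.1]{NP12}. Let $F$ be a
centered vector with components in $\DD$, and let $\varphi\in C^1(\R^N)$ have a
bounded gradient. The chain rule $D\varphi(F)=\sum_i\partial_i\varphi(F)DF_i$
of~\cite[Proposition~1.2.3]{Nua06} then gives, with $\Gamma$ as
in~\eqref{eq:matrix},
\begin{equation}
\label{eq:ibp}
\E\bigl(F_j\varphi(F)\bigr)
=\sum_{i=1}^N\E\bigl(\Gamma_{ij}\,\partial_i\varphi(F)\bigr).
\end{equation}
The same identity holds for every centered Gaussian vector, degenerate or not,
with its covariance matrix in place of $\Gamma$. This is the classical Gaussian
integration by parts formula.

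\subsection{The projective carr\'e du champ}
\label{sec:def}
The following definitions, from~\cite{Maa10} and~\cite{BC25}, serve only to give
a meaning to $\Delta$. They play no part in Theorem~\ref{thm:scalar}.

The space $\cD\proj\cD$ is the completion of $\cD\otimes\cD$ under the norm
$\norm{w}_\pi=\inf\sum_k\norm{x_k}_\infty\norm{y_k}_\infty$, where the infimum
runs over all finite representations $w=\sum_kx_k\otimes y_k$. The covariance
tensor of a centered $Z$ is $Q_Z=\E(Z\otimes Z)$.

Write $S\in\fH\otimes\cD$ as $\sum_ke_k\otimes x_k$ with orthonormal $e_k$, and
set $\norm{S}_\gamma^2=\E\norm{\sum_k\xi_kx_k}_\infty^2$, where the $\xi_k$ are
independent standard Gaussians. The completion is $\gamma(\fH,\cD)$. For
$S'=\sum_ke_k\otimes x_k'$, the contraction
\begin{equation*}
C_{\fH}(S,S')=\sum_kx_k\otimes x_k'
=\E\Bigl[\Bigl(\sum_k\xi_kx_k\Bigr)\otimes\Bigl(\sum_k\xi_kx_k'\Bigr)\Bigr]
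\end{equation*}
has projective norm at most $\norm{S}_\gamma\norm{S'}_\gamma$ by
Cauchy--Schwarz. Hence it extends to a bounded bilinear map on
$\gamma(\fH,\cD)\times\gamma(\fH,\cD)$.

Call $X=\sum_kV_kx_k$ \emph{elementary} if the sum is finite, $x_k\in\cD$, and
the $V_k$ are smooth cylindrical random variables. For such $X$, put
$DX=\sum_kDV_k\otimes x_k$. The space $\DD(\cD)$ is the domain, with the graph
norm, of the closure of $D$ from $L^2(\Omega;\cD)$ to
$L^2(\Omega;\gamma(\fH,\cD))$. Each $P_u$ is a contraction of the latter space.
As in the scalar case, $-DL^{-1}X=\int_0^\infty e^{-u}P_uDX\,du$, and one sets
\begin{equation*}
\Gamma_\pi(X,-L^{-1}X)=C_{\fH}(DX,-DL^{-1}X).
\end{equation*}
By construction, this is a continuous function of $X\in\DD(\cD)$ with values in
$L^1(\Omega;\cD\proj\cD)$. For elementary $X$ it equals
\begin{equation}
\label{eq:elementary}
\sum_{k,l}\ip{DV_k}{-DL^{-1}V_l}_{\fH}\,x_k\otimes x_l .
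\end{equation}

\section{The carr\'e du champ and integration by parts in finite dimensions}
\label{sec:gamma}

The only property of the projective norm that we need is that it dominates
point values.

\begin{lemma}
\label{lem:points}
If $X$ and $Z$ are as in Theorem~\ref{thm:main}, then they satisfy the
hypotheses of Theorem~\ref{thm:scalar}, and $\Delta_0(X,Z)\leq\Delta(X,Z)$.
\end{lemma}

\begin{proof}
If $\ell\in\cD^*$ has norm one, then
$\norm{\sum_k\ell(x_k)e_k}_{\fH}\leq\norm{\sum_ke_k\otimes x_k}_\gamma$ by the
definition of $\norm{\cdot}_\gamma$. Hence $X\mapsto X_i(t)$ maps $\DD(\cD)$
continuously into $\DD$. As $\DD(\cD)\subseteq L^2(\Omega;\cD)$, the first
assertion follows.

Fix $s,t\in[0,T]$. Since
$\abs{x(s)y(t)^{\mathsf T}}\leq\norm{x}_\infty\norm{y}_\infty$, the assignment
$x\otimes y\mapsto x(s)y(t)^{\mathsf T}$ extends to a linear map of norm at most
one from $\cD\proj\cD$ to $\R^{d\times d}$. It sends
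$\Gamma_\pi(X,-L^{-1}X)-Q_Z$ to $K(s,t)$. For elementary $X$ this is read off
from~\eqref{eq:elementary}, and it extends to all $X\in\DD(\cD)$ because both
sides are continuous in $X$ with values in $L^1$. Thus
$\abs{K(s,t)}\leq\norm{\Gamma_\pi(X,-L^{-1}X)-Q_Z}_\pi$ almost surely. The same
bound then holds for the quadratic mean over finitely many pairs $(s,t)$, and we
take expectations.
\end{proof}

The next proposition contains the whole Gaussian comparison.

\begin{proposition}
\label{prop:finite}
Let $F=(F_1,\ldots,F_N)$ be centered with components in $\DD$, let $Y$ be a
centered Gaussian vector in $\R^N$ with covariance matrix $\Sigma$, and put
$R=\Gamma-\Sigma$. Let $G$ be a standard Gaussian vector in $\R^N$, independent
of $W$. If $p$ is a seminorm on $\R^N$ and $g\colon\R^N\to\R$ satisfies
$\abs{g(y)-g(y')}\leq p(y-y')$ for all $y,y'$, then
\begin{equation*}
\abs{\E g(F)-\E g(Y)}\leq2\sqrt{\E p(G)\;\E p(RG)}.
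\end{equation*}
\end{proposition}

\begin{proof}
We may take $W$, $Y$ and $G$ independent. Mollification preserves the hypothesis
on $g$ and approximates $g$ uniformly, so we may also assume that $g$ is smooth
with bounded first and second derivatives. The hypothesis then gives
$\abs{\ip{\nabla g(y)}{v}}\leq p(v)$ for all $y,v$.

For $\delta>0$ and $\theta\in[0,\pi/2]$, let
$U_\theta=F\sin\theta+Y\cos\theta+\delta G$. Since $\nabla g$ is bounded, we may
differentiate under the expectation, and
\begin{align*}
\frac{d}{d\theta}\E g(U_\theta)
&=\E\ip{\nabla g(U_\theta)}{F\cos\theta-Y\sin\theta}\\
&=\sin\theta\cos\theta\sum_{i,j}
  \E\bigl(R_{ij}\,\partial_i\partial_jg(U_\theta)\bigr)\\
&=\frac{\sin\theta\cos\theta}{\delta}\,\E\ip{\nabla g(U_\theta)}{RG}.
\end{align*}
The second equality is~\eqref{eq:ibp} applied to $F$ and to $Y$, each time with
the other two vectors held fixed. The third is~\eqref{eq:ibp} applied to $G$,
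from right to left, with $F$, $R$ and $Y$ held fixed.

The last expectation is at most $\E p(RG)$ in absolute value, and
$\int_0^{\pi/2}\sin\theta\cos\theta\,d\theta=1/2$. Removing $\delta G$ from
$U_0=Y+\delta G$ and from $U_{\pi/2}=F+\delta G$ costs at most $\delta\,\E p(G)$
each. Therefore
\begin{equation*}
\abs{\E g(F)-\E g(Y)}\leq2\delta\,\E p(G)+\frac1{2\delta}\,\E p(RG).
\end{equation*}
The infimum over $\delta>0$ is the asserted bound.
\end{proof}

\section{Bounds in the bounded Lipschitz metric via sampling}
\label{sec:bounds}

We now apply Proposition~\ref{prop:finite} to the values of $X$ and $Z$ on a
grid.

\begin{proof}[Proof of Theorem~\ref{thm:scalar}]
Put $\lambda=1+T/(2\eps)$, and divide $(-\eps,T+\eps]$ into $n$ intervals
$(u_{k-1},u_k]$ of length $2\eps\lambda/n$. For
$y=(y_1,\ldots,y_n)\in(\R^d)^n$, let $\bar y$ be the step function equal to
$y_k$ on $(u_{k-1},u_k]$, and define $Ay\in\cD$ by
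\begin{equation*}
(Ay)(t)=\frac1{2\eps}\int_{t-\eps}^{t+\eps}\bar y(u)\,du .
\end{equation*}
The seminorm $p(y)=\norm{Ay}_\infty$ satisfies
\begin{equation}
\label{eq:two}
p(y)\leq\frac{2\lambda}{n}\max_{k\leq n}\abs{y_1+\cdots+y_k}
\qquad\text{and}\qquad
p(y)\leq\sqrt{\frac{\lambda}{n}}\,\abs{y}.
\end{equation}
For the first bound, note that $(Ay)(t)$ is an increment of the function
$v\mapsto(2\eps)^{-1}\int_{-\eps}^v\bar y(u)\,du$, which interpolates linearly
between the values $(\lambda/n)(y_1+\cdots+y_k)$, $0\leq k\leq n$. The second
bound is the Cauchy--Schwarz inequality.

Take $F=(X(u_k))_{k\leq n}$ and $Y=(Z(u_k))_{k\leq n}$ in
Proposition~\ref{prop:finite}, so that $N=nd$. The matrix $R$ has blocks
$K(t_k,t_l)$, where $t_k$ is the point of $[0,T]$ nearest to $u_k$. Hence
$\E\abs{R}\leq n\Delta_0$, where $\Delta_0=\Delta_0(X,Z)$. Write
$G=(G_1,\ldots,G_n)$ with $G_k\in\R^d$. Doob's $L^2$ inequality gives
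$\E\max_k\abs{G_1+\cdots+G_k}^2\leq4nd$, while
$\E(\abs{RG}^2\mid R)=\abs{R}^2$. By~\eqref{eq:two} and Jensen's inequality,
\begin{equation*}
\E p(G)\leq4\lambda\sqrt{\frac dn}
\qquad\text{and}\qquad
\E p(RG)\leq\sqrt{\frac{\lambda}{n}}\,\E\abs{R}\leq\sqrt{\lambda n}\,\Delta_0 .
\end{equation*}
The proposition applies to $g=h\circ A$ for every $1$-Lipschitz
$h\colon\cD\to\R$, so
\begin{equation*}
\dW(AF,AY)\leq4d^{1/4}\lambda^{3/4}\Delta_0^{1/2}.
\end{equation*}

The right-hand side does not depend on $n$. As $n\to\infty$, right-continuity
gives $\bar F(u)\to X(u)$ for every $u\in(-\eps,T+\eps]$, and
$\abs{\bar F(u)-X(u)}\leq2\norm{X}_\infty$. By dominated convergence,
\begin{equation*}
\E\norm{AF-X_\eps}_\infty
\leq\frac1{2\eps}\,\E\int_{-\eps}^{T+\eps}\abs{\bar F(u)-X(u)}\,du
\longrightarrow0 .
\end{equation*}
In the same way $\E\norm{AY-Z_\eps}_\infty\to0$. The theorem follows
from~\eqref{eq:trivial} and the triangle inequality.
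\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\Delta=\Delta(X,Z)$. By~\eqref{eq:trivial}, we have
$\dBL\leq2^{1/3}\dW^{2/3}$. Theorem~\ref{thm:scalar}, Lemma~\ref{lem:points} and
the inequality $\lambda\leq(T+2)/(2(\eps\wedge1))$ therefore give
\begin{equation*}
\dBL(X_\eps,Z_\eps)\leq2^{5/3}d^{1/6}\lambda^{1/2}\Delta^{1/3}
\leq C_{T,d}\,(\eps\wedge1)^{-2/3}\Delta^{1/3}.
\end{equation*}
Now~\eqref{eq:main} follows from the triangle inequality
and~\eqref{eq:trivial}.

If $0<\Delta\leq1$, the choice $\eps=\Delta^{1/(3\alpha+2)}$
in~\eqref{eq:main} gives~\eqref{eq:rate}. If $\Delta=0$, let $\eps\to0$. If
$\Delta>1$, then~\eqref{eq:rate} holds because $\dBL\leq2\leq C_{T,d}$.
\end{proof}

\begin{remark}[Large values of $\eps$]
\label{rmk:large}
Let $X=0$, and let $Z$ be the constant path $Z(t)=\xi v$, where $\xi$ is a
standard Gaussian variable and $v\in\R^d$ is a unit vector. All hypotheses
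of~\cite[Theorem~1.1]{BC25} hold. Both regularization errors vanish for every
$\eps$, and $\Delta(X,Z)=1$. With $\eps$ in place of $\eps\wedge1$,
inequality~\eqref{eq:main} would force $\dBL(X,Z)=0$ as $\eps\to\infty$,
whatever the constant. But the test function $\norm{x}_\infty\wedge1$ shows that
$\dBL(X,Z)\geq\E(\abs{\xi}\wedge1)>0$. The smoothing inequality for Lipschitz
functions in~\cite[Theorem~1.1]{BRZ24}, on which~\cite{BC25} relies, is itself
stated only for $\eps<1$.
\end{remark}

\begin{remark}[The constant]
\label{rmk:constant}
The constant given in~\cite[Theorem~4.4]{BC25} is
$3\bigl(2(T+2)(\sqrt Ts_d+\sqrt d)^2\bigr)^{1/3}$, where $s_d$ is the expected
uniform norm of a $d$-dimensional Brownian motion on $[0,1]$. As $s_d\geq1/2$,
we have $2(\sqrt Ts_d+\sqrt d)^2\geq\sqrt d\,(\sqrt T+2)\geq\sqrt{d(T+2)}$. That
constant is therefore at least $3d^{1/6}\sqrt{T+2}$.
\end{remark}

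\begin{remark}[A better rate]
The passage from Theorem~\ref{thm:scalar} to Theorem~\ref{thm:main} loses
information. Suppose that the regularization errors are at most $M\eps^\alpha$
and that $0<\Delta_0\leq1$. Choosing $\eps=\Delta_0^{2/(4\alpha+3)}$ in
Theorem~\ref{thm:scalar} gives
\begin{equation*}
\dW(X,Z)\leq\bigl(2M+4d^{1/4}(1+T/2)^{3/4}\bigr)\,
\Delta_0^{2\alpha/(4\alpha+3)}.
\end{equation*}
This exponent exceeds the one in~\eqref{eq:rate} for every $\alpha>0$. As
$\alpha\uparrow1/2$, it tends to $1/5$ instead of $1/7$. Moreover, Jensen's
inequality gives $\Delta_0^2\leq\sup_{s,t}\E\abs{K(s,t)}^2$, so in applications
it is enough to estimate the scalar carr\'e du champ at two fixed times.
\end{remark}

\end{document}
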